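\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\CP{\mathbb{CP}}
\def\Y{\mathcal{Y}}
\def\Cl{\mathcal{C}}
\def\del{\partial}
\def\delbar{\bar{\partial}}
\def\SL{\operatorname{SL}}
\def\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Products of odd-dimensional manifolds]{Complex structures and balanced metrics on products of odd-dimensional manifolds with arbitrary fundamental group}
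\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Morimoto, the product of two normal almost contact manifolds is complex. We extend this construction to a large class of 5-manifolds defined by topology alone: those obtained from $N\times\Sp^2$, where $N$ is any closed oriented 3-manifold, by surgery on any non-empty framed link. If $M$ and $M'$ are two such manifolds, we show that $M\times S$ is complex for every compact Sasakian manifold $S$, and that $M\times\Sp^1$ and $M\times M'$ admit balanced Hermitian structures, whose complex structures are therefore harmonic. Every finitely presented group is the fundamental group of such an $M$. We also obtain balanced structures on infinitely many simply connected products of Sasakian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Products of odd-dimensional manifolds are the oldest source of compact non-K\"ahler manifolds. After the examples of Hopf and of Calabi and Eckmann \cite{CE} on products of spheres, Morimoto \cite{Mor} proved that the product of any two normal almost contact manifolds is complex. Variants and deformations of these structures were studied in \cite{Tsu,LN,Man}. Recently, Gao, Tang and Yan \cite{GTY} have constructed complex structures on the product of $\Sp^4$ with an even number of odd-dimensional spheres.

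The usual input for Morimoto's theorem is a pair of Sasakian manifolds. The Hermitian geometry of such products was analyzed by Andrada and Tolcachier \cite{AT}, who showed that the natural complex structures are harmonic and determined when the natural metrics are of special type (see also \cite{Mar}). This setting has two limitations. The first one is topological: a compact Sasakian manifold has a restricted fundamental group, and for instance its first Betti number is even. The second one concerns \textit{balanced} metrics, that is, Hermitian metrics whose fundamental form satisfies $d\omega^{n-1}=0$, with $n$ the complex dimension. Calabi-Eckmann manifolds admit no such metric \cite{Mic}, and the natural metrics on a Sasakian product of real dimension at least 4 are never balanced \cite[\S5]{AT}.

One may then ask which manifolds can serve as factors in a construction of Calabi-Eckmann type. In dimension 3 there are very few. The construction requires a transversely holomorphic flow on each factor, and by the work of Brunella and Ghys \cite{Bru,Ghy} a closed 3-manifold with such a flow is a Seifert manifold or a torus bundle over the circle (see \cite{Gei} for normal almost contact 3-manifolds).

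The first goal of this article is to show that in dimension 5 the construction becomes flexible. Let $\Cl$ denote the class of 5-manifolds obtained from $N\times \Sp^2$, with $N$ a closed connected oriented 3-manifold, by surgery on a non-empty framed link of circles. No geometric assumption is made on $N$, on the link or on the framing, and every finitely presented group is the fundamental group of a member of $\Cl$. We prove that \textit{if $M\in\Cl$, then $M\times S$ is complex for every compact normal almost contact manifold $S$}.

The second goal is to remove the other limitation. We prove that \textit{if $M,M'\in\Cl$, then $M\times\Sp^1$ and $M\times M'$ admit balanced Hermitian structures}. Balanced threefolds with arbitrary fundamental group are known from the twistor spaces of Taubes \cite{Tau}, but that construction involves an unspecified number of connected sums and is not designed to give products. Here the manifold is a product and its diffeomorphism type is prescribed.

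The proofs combine three known ingredients. The first is the twistor space of $Q\times\R$, where $Q$ is a hyperbolic 3-manifold. It makes the geodesic flow of $Q$ transversely holomorphic (see \cite{LeB,Abo}). The second is Tsuji's surgery \cite{Tsj}, which replaces an elliptic curve in a threefold by a Hopf surface. It is closely related to the wall-crossing of \cite{BM} and has been generalized in \cite{K3}. We need a translation invariant version, which we prove directly. The third is the theorem of Myers \cite{My} that every link is homotopic to a hyperbolic one. The observation that ties them together is that, by turning a 4-dimensional cobordism upside down, any member of $\Cl$ can be obtained by surgery on closed orbits of a hyperbolic geodesic flow.

In \S\ref{sec:prelim} we extend Morimoto's theorem to structures which are only close to being normal. In \S\ref{sec:surgery} we carry out the surgery on geodesic flows, and in \S\ref{sec:complex} we deduce the existence of complex structures (Theorem \ref{theorem:complex}). In \S\ref{sec:balanced} we produce the balanced metrics (Theorem \ref{theorem:balanced}) and give examples. A standard fact on positive currents is proved in the Appendix.

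\section{Preliminaries on cylindrical complex structures}\label{sec:prelim}

Let $M$ be a closed manifold of odd dimension. By a \textit{cylindrical complex structure} on $M$ we mean a complex structure $J$ on $Y=M\times\R$ which is invariant under translations. Let $t$ be the coordinate on $\R$ and $T=\partial/\partial t$. Then
\[ JT=-\xi+fT, \]
where $\xi$ is a nowhere vanishing vector field on $M$ and $f=dt(JT)$ is a function on $M$. We call $\max|f|$ the \textit{defect} of $J$. The vector fields $T$ and $JT$ commute, preserve $J$ and are complete.

If the defect is zero, write $JX=\varphi X+\eta(X)T$ for $X$ tangent to $M$. Then $J^2=-\operatorname{Id}$ gives $\varphi^2=-\operatorname{Id}+\eta\otimes\xi$ and $\eta(\xi)=1$, and the integrability of $J$ is the definition of normality. Thus \textit{normal almost contact structures are exactly the cylindrical complex structures of defect zero}. This includes all Sasakian structures.

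Cylindrical structures will be recognized as follows. Suppose that $\R$ acts by biholomorphisms on a complex manifold $Y$, with generator $T$, and that $t$ is a smooth function with $Tt=1$ and $M=t^{-1}(0)$ compact. Then $M$ is diffeomorphic to the orbit space, the action identifies $Y$ with $M\times\R$, and we obtain a cylindrical complex structure of defect $\sup|dt(JT)|$.

The next result is an adaptation of the argument in \cite{CE,LN}.

\begin{proposition}\label{proposition:product}
Let $Y_1=M_1\times\R$ and $Y_2=M_2\times\R$ carry cylindrical complex structures of defect less than $1$. Then $M_1\times M_2$ admits a complex structure. Moreover, there is a holomorphic submersion $\pi:Y_1\times Y_2\to M_1\times M_2$, equal to the identity on $\{t_1=t_2=0\}$, whose fibers are the orbits of the $\C$-action generated by $Z=T_1+JT_2$ and $JZ$.
\end{proposition}

\begin{proof}
Since $JZ=JT_1-T_2$, the formula $(u+iv)\cdot y=\exp(uZ+vJZ)y$ defines a holomorphic action of $\C$. For fixed $y$, the map $(u,v)\mapsto (t_1,-t_2)((u+iv)\cdot y)$ has Jacobian matrix
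\[ \begin{pmatrix} 1 & f_1\\ -f_2 & 1\end{pmatrix}. \]
The symmetric part of this matrix is uniformly positive definite, because $\sup|f_1-f_2|<2$. Hence the map is an injective and proper local diffeomorphism, that is, a diffeomorphism of $\R^2$. Therefore every orbit meets $M_1\times M_2=\{t_1=t_2=0\}$ exactly once, and transversally. A transversal to a holomorphic foliation inherits a complex structure, for which the projection along the leaves is a holomorphic submersion.
\end{proof}

When both defects vanish this is Morimoto's complex structure.

\section{Surgery on geodesic flows of hyperbolic 3-manifolds}\label{sec:surgery}

Write points of $\CP^3$ as $[a:b]$, with $a,b\in\C^2$ column vectors, and set
\[ \Y=\{[a:b]\mid b^*a\neq0\},\qquad \widetilde{\Y}=\{([a:b],t)\in\Y\times\R\mid e^{-it}b^*a>0\}. \]
Then $\widetilde\Y$ is a covering of $\Y$, hence a complex manifold. The groups $\operatorname{PSL}(2,\C)$ and $\R$ act on it by commuting biholomorphisms:
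\[ g\cdot([a:b],t)=([ga:(g^*)^{-1}b],t),\qquad s\cdot([a:b],t)=([e^{is}a:b],t+s). \]
If $T$ generates the $\R$-action, then $-JT$ generates $a\mapsto e^sa$. In particular $Tt=1$ and $dt(JT)=0$.

The group $\SL(2,\C)$ acts transitively on $\{t=0\}$. Indeed, if $b^*a=1$ and $g\in\SL(2,\C)$ has first column $a$ and second column in $\ker b^*$, then $g$ sends $o=[e_1:e_1]$ to $[a:b]$. The stabilizer of $o$ is the diagonal subgroup $\operatorname{U}(1)$, so that $\{t=0\}$ is the unit tangent bundle of hyperbolic 3-space. Since $[e^se_1:e_1]=\diag(e^{s/2},e^{-s/2})\cdot o$, the vector field $\xi=-JT$ generates the geodesic flow.

Let $Q$ be a closed connected oriented hyperbolic 3-manifold, with fundamental group $\Gamma\subset\operatorname{PSL}(2,\C)$. We conclude that
\[ Y_Q=\Gamma\backslash\widetilde\Y=T^1Q\times\R \]
defines a cylindrical complex structure of defect zero on the unit tangent bundle $T^1Q$. As $Q$ is parallelizable, $T^1Q$ is diffeomorphic to $Q\times\Sp^2$.

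We show first that the $\R$-action is linear near a closed orbit of the geodesic flow.

\begin{lemma}\label{lemma:linear}
Let $C\subset T^1Q$ be a closed orbit, corresponding to a primitive closed geodesic of complex length $\mu=\ell+i\theta$, and let $k_1,k_2\in\Z$. Then an $\R$-invariant neighborhood of $C\times\R$ in $Y_Q$ is equivariantly biholomorphic to an invariant neighborhood of $\C^*\times\{0\}$ in $\C^*\times\C^2$, where $\R$ acts by $\zeta_j\mapsto e^{\lambda_js}\zeta_j$ with
\begin{equation}\label{eq:lambda}
\lambda_0=-\frac{2\pi}{\ell},\qquad \lambda_1=\frac{2\pi k_1-\theta}{\ell}+i,\qquad \lambda_2=\frac{2\pi k_2-\theta}{\ell}-i.
\end{equation}
Replacing $k_1$ by $k_1+1$ replaces the coordinate $\zeta_1$ by $\zeta_0^{-1}\zeta_1$.
\end{lemma}

\begin{proof}
After conjugating $\Gamma$, we may assume that $C$ lifts to the orbit of $o$, whose stabilizer in $\Gamma$ is generated by $\gamma=\diag(e^{\mu/2},e^{-\mu/2})$. For $w\in\C$ and $|z_1z_2|<1$, the map
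\[ (w,z_1,z_2)\mapsto\big([e^w(1,z_1):(1,z_2)],\ \operatorname{Im}w+\operatorname{Arg}(1+z_1\bar z_2)\big) \]
is a holomorphic chart of $\widetilde\Y$, in which the lift of $C\times\R$ is $\{z_1=z_2=0\}$. In this chart $\R$ acts by $w\mapsto w+is$, and
\[ \gamma\cdot(w,z_1,z_2)=(w+\ell,\,e^{-\mu}z_1,\,e^{\bar\mu}z_2). \]
The functions
\[ \zeta_0=e^{2\pi iw/\ell},\qquad \zeta_1=z_1e^{\mu w/\ell}\zeta_0^{-k_1},\qquad \zeta_2=z_2e^{-\bar\mu w/\ell}\zeta_0^{-k_2} \]
are $\gamma$-invariant. They identify $\C^3/\langle\gamma\rangle$ with $\C^*\times\C^2$ and transform according to \eqref{eq:lambda}.

The quotient of the chart by $\langle\gamma\rangle$ maps to $Y_Q$ by an equivariant local biholomorphism preserving $t$. On the level $t=0$ this map embeds the circle $\{z_1=z_2=0\}$, so it is injective on a neighborhood of that circle in the level. It is then injective on the union of the $\R$-orbits through this neighborhood.
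\end{proof}

Recall that surgery on a framed circle in a 5-manifold replaces a tubular neighborhood $\Sp^1\times D^4$ by $D^2\times\Sp^3$. The sphere $\{0\}\times\Sp^3$ is called the \textit{belt sphere}. Up to homotopy and reflection there are two framings, since $\pi_1(\operatorname{SO}(4))=\Z_2$.

\begin{proposition}\label{proposition:surgery}
Let $C_1,\dots,C_r\subset T^1Q$ be distinct closed orbits with arbitrary framings, and let $M$ be the result of surgery on them, with belt spheres $\Sigma_1,\dots,\Sigma_r$. For every $\varepsilon>0$, $M$ admits a cylindrical complex structure such that:
\begin{enumerate}
\item[(i)] its defect is less than $\varepsilon$,
\item[(ii)] each $\Sigma_j\times\R$ is a complex hypersurface of $Y=M\times\R$,
\item[(iii)] the complement $Y^\circ$ of these hypersurfaces is biholomorphic to $Y_Q\setminus\bigcup_j(C_j\times\R)$.
\end{enumerate}
\end{proposition}

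\begin{proof}
The construction takes place over disjoint neighborhoods of the orbits, so we describe it for a single orbit $C$. Apply Lemma \ref{lemma:linear} with $k_1,k_2$ so large that $\operatorname{Re}\lambda_1,\operatorname{Re}\lambda_2>1/\varepsilon$, and write $\zeta'=(\zeta_1,\zeta_2)$. The action extends linearly to $\C^3$. Along its orbits $|\zeta_0|$ decreases from $\infty$ to $0$ and $|\zeta'|$ increases from $0$ to $\infty$, unless they vanish. Hence $\{|\zeta_0|=1\}$ is a global cross-section for the action on $\{\zeta_0\ne0\}$, and $\{|\zeta'|=1\}$ is a global cross-section for the action on $\{\zeta'\neq0\}$.

After multiplying $\zeta'$ by a constant, we may regard the union $U$ of the orbits through $\{|\zeta_0|=1,\ |\zeta'|<2\}$ as an open subset of $Y_Q$. Set
\[ A=\{|\zeta_0|=1,\ |\zeta'|\le1\}=\Sp^1\times D^4,\qquad B=\{|\zeta_0|\le1,\ |\zeta'|=1\}=D^2\times\Sp^3. \]
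In the orbit space $T^1Q$, the set $A$ is a framed tubular neighborhood of $C$. Increasing $k_1$ by one changes the framing by the loop $\diag(\zeta_0^{-1},1)$, which generates $\pi_1(\operatorname{SO}(4))$. We may therefore assume that the framing is the prescribed one.

An orbit in $\{\zeta_0\neq0,\ \zeta'\ne0\}$ meets $A$ if and only if it meets $B$, because both conditions say that it reaches $|\zeta_0|=1$ no later than $|\zeta'|=1$. Consequently, with $H=\{\zeta_0=0,\ \zeta'\neq0\}$, the set
\[ U'=(U\setminus\{\zeta'=0\})\cup H \]
contains all the orbits through $B$ and is open in $\C^3$. Define $Y$ by gluing $U'$ to $Y_Q\setminus(C\times\R)$ along $U\setminus\{\zeta'=0\}$. The gluing is holomorphic and equivariant. The orbit space of $Y$ is the union of the closed subsets $T^1Q\setminus\operatorname{int}A$ and $B$, which are compact manifolds glued by the identity of their common boundary $A\cap B=\Sp^1\times\Sp^3$. It is therefore Hausdorff and diffeomorphic to $M$, and $H$ is the preimage of the belt sphere. Since $Y\to M$ is a principal $\R$-bundle, $Y$ is a Hausdorff complex manifold. This gives (ii) and (iii).

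It remains to modify the function $t$ near $H$. Let $\tau$ be the function on $\{\zeta'\ne0\}$ with $T\tau=1$ which vanishes on $|\zeta'|=1$. On this cross-section,
\[ d\tau(JT)=\frac{JT(|\zeta'|^2)}{T(|\zeta'|^2)}=\frac{-|\zeta_1|^2+|\zeta_2|^2}{\operatorname{Re}\lambda_1|\zeta_1|^2+\operatorname{Re}\lambda_2|\zeta_2|^2}, \]
so that $\sup|d\tau(JT)|<\varepsilon$ by invariance. The function $\tau-t$ is $\R$-invariant, and on $A$ it tends uniformly to $-\infty$ as $\zeta'\to0$. Choose $c$ with $\tau-t>-c$ on $A\cap\{|\zeta'|\geq\frac12\}$, and a smooth function $F$ on $\R$ with $0\le F'\le1$, $F=0$ on $[-c,\infty)$ and $F'=1$ on $(-\infty,-c-1]$. Put
\[ t'=t+F(\tau-t) \]
on the orbits through $A\setminus\{\zeta'=0\}$, and $t'=t$ on the rest of $Y\setminus H$. Orbits close to $H$ meet $A$ at points with small $\zeta'$, so $t'-\tau$ is constant near $H$ and $t'$ extends smoothly to $Y$. Clearly $Tt'=1$. Since $dt(JT)=0$, we have $dt'(JT)=F'(\tau-t)\,d\tau(JT)$ in the modified region and $dt'(JT)=0$ elsewhere. This proves (i).
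\end{proof}

The following property of these structures will be needed in \S\ref{sec:balanced}.

\begin{lemma}\label{lemma:lines}
For every $y\in Y^\circ$ there exist a projective line $\Lambda\subset\CP^3$, a neighborhood $V$ of $\Lambda$ and a local biholomorphism $V\to Y^\circ$ such that $y$ lies in the image of $\Lambda$.
\end{lemma}

\begin{proof}
Lift $y$ to $\tilde y\in\widetilde\Y$ and let $p\in\Y$ be the projection of $\tilde y$. The orbit of $o$ under the flows of $T$ and $JT$ is $\Y\cap\{a_2=b_2=0\}$. Hence the preimage of $\bigcup_j(C_j\times\R)$ in $\widetilde\Y$ is the preimage of a closed set $E\subset\Y$, which is the intersection of $\Y$ with a countable union of projective lines. None of these lines contains $p$.

The line $\{[v:v]\}$ lies in $\Y$, and $\SL(2,\C)\times\R$ acts transitively on $\Y$ by projective transformations. Thus the lines through $p$ contained in $\Y$ form a non-empty open subset of the projective plane of all lines through $p$. Those meeting $E$ have measure zero, so there is a line $\Lambda\subset\Y\setminus E$ through $p$. A tubular neighborhood $V\subset\Y\setminus E$ of $\Lambda$ is simply connected. Lift it to $\widetilde\Y$ through $\tilde y$ and project it to $Y_Q$.
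\end{proof}

\section{Complex structures on products}\label{sec:complex}

Recall that $M\in\Cl$ if $M$ is obtained from $N\times\Sp^2$ by surgery on a non-empty framed link, for some closed connected oriented 3-manifold $N$. We can now state the first main result.

\begin{theorem}\label{theorem:complex}
Every $M\in\Cl$ admits cylindrical complex structures of arbitrarily small defect. In particular, $M\times S$ admits a complex structure for every compact normal almost contact manifold $S$, for instance any compact Sasakian manifold.
\end{theorem}

We will use two facts from 3-dimensional topology.
\begin{itemize}
\item Every non-empty link in a closed connected oriented 3-manifold is homotopic to a link whose complement has a complete hyperbolic metric of finite volume (\cite[Theorem 1.1]{My}, together with Thurston's hyperbolization of Haken manifolds).
\item For such a link, once finitely many slopes are excluded on each cusp, every Dehn filling is hyperbolic and the cores of the filling solid tori are disjoint simple closed geodesics (Thurston's Dehn surgery theorem \cite{Thu}; see \cite[Chapter E]{BP}).
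\end{itemize}

\begin{lemma}\label{lemma:topology}
For every $M\in\Cl$ there exist a closed connected oriented hyperbolic 3-manifold $Q$ and distinct closed orbits $C_1,\dots,C_r\subset T^1Q$, all of them trivial in $H_1(T^1Q;\Q)$, such that $M$ is obtained from $T^1Q$ by surgery on these orbits with suitable framings.
\end{lemma}

\begin{proof}
Let $M$ be given by a framed link $L\subset N\times\Sp^2$ with $r\ge1$ components. Homotopic links in a 5-manifold are isotopic. Since $\Sp^2$ is simply connected, we may assume by the first fact above that $L=K\times\{p\}$, where $K=K_1\cup\dots\cup K_r\subset N$ has hyperbolic complement. A framing of $K_j$ in $N$, together with a basis of $T_p\Sp^2$, gives a framing of $K_j\times\{p\}$, and adding one twist to the former changes the class of the latter. Hence we can choose longitudes $l_j$ inducing the given framings. If $m_j$ are the meridians, then $l_j+2n_jm_j$ induces the same framing for every $n_j\in\Z$.

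For $n=(n_1,\dots,n_r)$, let $Q_n$ be the result of Dehn surgery on $K$ with slopes $l_j+2n_jm_j$. If all the $n_j$ are large, then $Q_n$ is hyperbolic and the cores $c_1,\dots,c_r$ are disjoint simple closed geodesics.

We claim that $n$ can be chosen so that, in addition, every $c_j$ vanishes in $H_1(Q_n;\Q)$. Let $N_K$ be the exterior of $K$ and $P=H_1(\partial N_K;\Q)$, with its symplectic intersection form. Orient the meridians so that $l_j\cdot m_j=1$. By Poincar\'e duality the kernel $P_0$ of $P\to H_1(N_K;\Q)$ is a Lagrangian subspace. The determinant of the $r$ vectors $l_j+2n_jm_j$ in a fixed basis of $P/P_0$ is a polynomial $D(n)$. The Hermitian form $i\,v\cdot\bar v$ is definite on the complex span of the vectors $l_j+2im_j$ and vanishes on $P_0\otimes\C$, so $D(i,\dots,i)\neq0$. Thus $D$ is not the zero polynomial, and there are arbitrarily large integers $n_j$ with $D(n)\ne0$. For these, $P$ is spanned by $P_0$ and the filling slopes, so it maps to zero in $H_1(Q_n;\Q)$. Each $c_j$ is homotopic to a curve in $\partial N_K$, and the claim follows. Fix such an $n$ and set $Q=Q_n$.

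Let $W$ be the trace of this surgery, obtained from $N\times[0,1]$ by attaching $r$ two-handles along $K\times\{1\}$. After smoothing corners, $W\times D^2$ is obtained from $N\times[0,1]\times D^2=N\times D^3$ by attaching 6-dimensional two-handles along $K\times\{p\}$ with the given framings. Therefore
\[ M\cong\partial(W\times D^2). \]
Turning $W$ upside down, it is also obtained from $Q\times[0,1]$ by attaching two-handles along $c_1,\dots,c_r$. The same reasoning shows that $\partial(W\times D^2)$ is the result of surgery on $Q\times\Sp^2\cong T^1Q$ along the circles $c_j\times\{p\}$. These circles are homotopic, hence isotopic, to the closed orbits $C_j$ given by the unit tangent vectors of the oriented geodesics $c_j$. Finally, $H_1(T^1Q;\Q)=H_1(Q;\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:complex}]
Lemma \ref{lemma:topology} and Proposition \ref{proposition:surgery} give the first assertion. A normal almost contact structure has defect zero, so the second one follows from Proposition \ref{proposition:product}.
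\end{proof}

\begin{remark}
The construction does not reach defect zero, because the eigenvalues $\lambda_1,\lambda_2$ in \eqref{eq:lambda} are not real. We do not know whether every member of $\Cl$ admits a normal almost contact structure. The proof also needs at least one surgery, and it says nothing about $N\times\Sp^2$ itself when $N$ is not hyperbolic.
\end{remark}

\section{Balanced metrics and harmonic complex structures}\label{sec:balanced}

In this section we prove the second main result.

\begin{theorem}\label{theorem:balanced}
Let $M,M'\in\Cl$. Then $M\times\Sp^1$ and $M\times M'$ admit complex structures which carry balanced metrics and carry no K\"ahler metric.
\end{theorem}

According to Michelsohn \cite{Mic}, a compact complex manifold admits a balanced metric if and only if every positive current of bidegree $(1,1)$ of the form $(dS)^{1,1}$, with $S$ a real current of degree one, is zero. We derive from this a criterion suited to our manifolds.

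\begin{lemma}\label{lemma:criterion}
Let $X$ be a compact connected complex manifold and let $H=H_1\cup\dots\cup H_m$ be a union of compact connected smooth complex hypersurfaces, which meet transversally and without triple points. Assume that:
\begin{enumerate}
\item[(a)] the classes of $H_1,\dots,H_m$ are linearly independent in $H^2(X;\R)$,
\item[(b)] for every $x\in X\setminus H$ there are lines $\Lambda_1,\dots,\Lambda_k\subset\CP^3$, neighborhoods $V_j\supset\Lambda_j$ and a holomorphic submersion $\pi:V_1\times\dots\times V_k\to X$ with $x\in\pi(\Lambda_1\times\dots\times\Lambda_k)$.
\end{enumerate}
Then $X$ admits a balanced metric.
\end{lemma}

\begin{proof}
Let $\Theta=(dS)^{1,1}=\delbar S^{1,0}+\del S^{0,1}$ be a positive current. We have to show that $\Theta=0$.

We prove first that $\Theta$ is supported in $H$. Let $x\notin H$ and write $x=\pi(p)$ as in (b), with $p=(p_1,\dots,p_k)$ and $p_j\in\Lambda_j$. Let $\chi\geq0$ be a smooth function on $G=\operatorname{PGL}(4,\C)$ with small support and $\chi(1)>0$, and consider the average of currents of integration
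\[ \beta_j=\int_G\chi(g)\,[g\Lambda_j]\,dg. \]
This is the push-forward of $\chi\,dg$ by the submersion $G\times\Lambda_j\to\CP^3$. It is therefore a smooth, closed, positive $(2,2)$-form with compact support in $V_j$. It is strictly positive at $p_j$, because the tangent directions of the lines $g\Lambda_j$ through $p_j$ with $\chi(g)>0$ fill an open set. Choose non-negative top-degree forms $v_j$ with compact support in $V_j$ and $v_j(p_j)\ne0$. Then
\[ \beta=\sum_{j=1}^k v_1\wedge\dots\wedge v_{j-1}\wedge\beta_j\wedge v_{j+1}\wedge\dots\wedge v_k \]
is a closed positive $(3k-1,3k-1)$-form with compact support, which is strictly positive at $p$. The positive measure $\pi^*\Theta\wedge\beta$ has total mass $\int d(\pi^*S)\wedge\beta=0$. Hence $\pi^*\Theta$ vanishes near $p$, and $\Theta$ vanishes near $x$.

Since $\del\delbar\Theta=0$, it follows from Lemma \ref{lemma:support} in the Appendix that $\Theta=\sum_jc_j[H_j]$ for some constants $c_j\ge0$. In particular $\Theta$ is closed. The $(2,0)$-current $\sigma=\del S^{1,0}$ then satisfies $\delbar\sigma=-\del\Theta=0$, so it is a holomorphic 2-form.

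Next we show that $\sigma=0$. The cotangent bundle of $\CP^3$ restricts to a line as $\mathcal O(-2)\oplus\mathcal O(-1)\oplus\mathcal O(-1)$. Therefore the bundle of $(2,0)$-forms of $V_1\times\dots\times V_k$ restricts to $\Lambda_1\times\dots\times\Lambda_k$ as a sum of line bundles, each of negative degree on some factor, and it has no non-zero holomorphic section there. Thus $\pi^*\sigma$ vanishes at $p$, and $\sigma$ vanishes at $x$. As $x\in X\setminus H$ was arbitrary, $\sigma=0$.

Consequently $dS=\sigma+\Theta+\bar\sigma=\sum_jc_j[H_j]$, and (a) implies that all the $c_j$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:balanced}]
Present $M$ as in Lemma \ref{lemma:topology}, and give $Y=M\times\R$ the complex structure of Proposition \ref{proposition:surgery} with $\varepsilon=1$. Do the same for $M'$.

We check first that the belt spheres $\Sigma_1,\dots,\Sigma_r$ are linearly independent in $H_3(M;\R)$. Their complement is $M^\circ=T^1Q\setminus\bigcup_jC_j$, and $H_1(M^\circ)=H_1(T^1Q)$ because the orbits have codimension 4. The boundary of a normal disc of $\Sigma_j$ is a parallel copy of $C_j$, so by Lemma \ref{lemma:topology} a positive multiple of it bounds a 2-chain in $M^\circ$. Together with the same multiple of the disc, this chain gives a 2-cycle in $M$ whose intersection number with $\Sigma_j$ is non-zero and which misses the other belt spheres. This proves the independence.

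Consider $X=Y/\Z=M\times\Sp^1$, with the disjoint complex hypersurfaces $\Sigma_j\times\Sp^1$. Condition (a) of Lemma \ref{lemma:criterion} follows from the K\"unneth formula, and condition (b) holds with $k=1$ by Lemma \ref{lemma:lines}. Hence $X$ is balanced.

Consider now $X=M\times M'$, with the complex structure and the submersion $\pi:Y\times Y'\to X$ of Proposition \ref{proposition:product}. The complex hypersurfaces $(\Sigma_j\times\R)\times Y'$ and $Y\times(\Sigma'_l\times\R)$ are invariant under the $\C$-action. They are thus the preimages of $\Sigma_j\times M'$ and $M\times\Sigma'_l$, which are therefore complex hypersurfaces of $X$. These meet transversally and without triple points, and (a) follows again from the K\"unneth formula. Their complement is $\pi(Y^\circ\times Y'^\circ)$, so (b) holds with $k=2$ by Lemma \ref{lemma:lines}. Hence $X$ is balanced.

Finally, these two manifolds contain the compact complex submanifolds $\Sigma_1\times\Sp^1\cong\Sp^3\times\Sp^1$ and $\Sigma_1\times\Sigma_1'\cong\Sp^3\times\Sp^3$, respectively. Both have $b_2=0$, so there is no K\"ahler metric in either case.
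\end{proof}

An orthogonal almost complex structure on a compact Riemannian manifold is \textit{harmonic} if it is a critical point of the energy $\int\|\nabla J\|^2$. The complex structure of a balanced Hermitian manifold is harmonic by \cite{GM}, and we obtain:

\begin{corollary}
For $M,M'\in\Cl$, the manifolds $M\times\Sp^1$ and $M\times M'$ admit non-K\"ahler Hermitian structures whose complex structure is harmonic.
\end{corollary}

\subsection{Examples}

We begin with the statement on fundamental groups announced in the Introduction.

\begin{corollary}
For every finitely presented group $G$ there is a closed 5-manifold $M$ with $\pi_1(M)\cong G$ such that:
\begin{enumerate}
\item[(i)] $M\times S$ is complex for every compact Sasakian manifold $S$, and in particular $M\times\Sp^{2n+1}$ is complex for all $n\geq0$,
\item[(ii)] $M\times\Sp^1$ and $M\times\big((\Sp^2\times\Sp^3)\#(\Sp^2\times\Sp^3)\big)$ admit balanced Hermitian structures.
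\end{enumerate}
\end{corollary}

\begin{proof}
Take a presentation of $G$ with $g\geq1$ generators and at least one relator, and let $N$ be the connected sum of $g$ copies of $\Sp^1\times\Sp^2$. Represent the relators by disjoint circles in $N\times\Sp^2$. By van Kampen's theorem, surgery on them yields $M\in\Cl$ with $\pi_1(M)\cong G$. Now apply Theorems \ref{theorem:complex} and \ref{theorem:balanced}, together with Example \ref{example:sum} below for $N=\Sp^3$.
\end{proof}

By the classification of Brunella and Ghys, 5 is the lowest dimension in which cylindrical complex structures can have arbitrary fundamental group.

\begin{example}[Arbitrary 3-manifolds]\label{example:sum}
Surgery on a null-homotopic circle, with the appropriate framing, amounts to connected sum with $\Sp^2\times\Sp^3$. Hence, for every closed connected oriented 3-manifold $N$ and every $k\geq1$, the manifold
\[ (N\times\Sp^2)\,\#\,k(\Sp^2\times\Sp^3) \]
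belongs to $\Cl$. A single summand is therefore enough to make the product with any compact Sasakian manifold complex and the product with a circle balanced, whatever the prime and torus decompositions of $N$ may be.
\end{example}

\begin{example}[Products of Sasakian manifolds]
Let $M_k$ be the connected sum of $k\geq2$ copies of $\Sp^2\times\Sp^3$. It belongs to $\Cl$ by the previous example, and it also admits Sasakian structures \cite{BG}. The natural Hermitian structures on the Sasakian products $M_k\times\Sp^1$ and $M_k\times M_l$ are not balanced. Nevertheless, by Theorem \ref{theorem:balanced} all these smooth manifolds admit balanced Hermitian structures. This phenomenon was pointed out in \cite[\S5]{AT} for products of two Heisenberg nilmanifolds. The manifolds $M_k\times M_l$, with $k,l\ge2$, provide infinitely many simply connected instances of it.
\end{example}

\section{Appendix}

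The following is a special case of the support theorems of Bassanelli \cite{Bas}. We include a short proof.

\begin{lemma}\label{lemma:support}
Let $X$ be a compact complex manifold of dimension $n\geq 2$ and let $H_1,\dots,H_m$ be compact connected smooth complex hypersurfaces, which meet transversally and without triple points. If $\Theta$ is a positive $(1,1)$-current supported in their union and $\del\delbar\Theta=0$, then $\Theta=\sum_jc_j[H_j]$ for some constants $c_j\geq0$.
\end{lemma}

\begin{proof}
Suppose first that, in a chart, a positive $\del\delbar$-closed current $\Theta=i\sum\Theta_{j\bar k}\,dz_j\wedge d\bar z_k$ is supported in $\{z_1=0\}$. Let $\omega_0$ be the Euclidean K\"ahler form and $\chi$ a test function. The coefficients of $\Theta$ are measures, so they are annihilated by $z_1$ and $\bar z_1$, and
\[ 0=\int\Theta\wedge i\del\delbar\big(|z_1|^2\chi\,\omega_0^{n-2}\big)=\int\chi\,\Theta\wedge i\,dz_1\wedge d\bar z_1\wedge\omega_0^{n-2}. \]
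Thus $\sum_{j\ge2}\Theta_{j\bar j}=0$, and by positivity all the coefficients other than $\Theta_{1\bar1}$ vanish.

Return now to $X$, and let $D$ be the union of the pairwise intersections of the $H_j$. By the above, near $H_j\setminus D$ we have $\Theta=u_j[H_j]$ for a non-negative distribution $u_j$ on $H_j\setminus D$, which is pluriharmonic because $\del\delbar\Theta=0$. The function $-u_j$ is bounded above, so it extends to a plurisubharmonic function on the compact connected manifold $H_j$. Hence $u_j$ is a constant $c_j$. The difference $\Theta-\sum_jc_j[H_j]$ is the restriction of $\Theta$ to $D$, and it is positive and $\del\delbar$-closed. Locally $D=\{z_1=z_2=0\}$, and the first paragraph, applied to both $z_1$ and $z_2$, shows that this difference is zero.
\end{proof}

\end{document}
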